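\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\sss}{\mathcal{S}}
\newcommand{\ssm}{\mathcal{SM}}
\newcommand{\uuu}{\mathcal{U}}
\newcommand{\cat}{{}^\smallfrown}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\co}{co}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{An elementary distortion of $\ell_p$ and the Bourgain index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Causey's theorem on the failure of constant reduction for the Bourgain $\ell_p$ indices, $1<p<\infty$. The distortion of $\ell_p$ on which the theorem rests is constructed from scratch, by means of one almost additive function on the positive cone of $c_{00}$. The argument needs no Schlumprecht space, no factorization of $\ell_1$ vectors, and no coloring theorems. We also obtain Causey's estimates for subspaces and quotients without minimal trees.
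\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Whether a crude copy of $\ell_p$ in a Banach space can be improved to an almost isometric one depends on $p$ and on the size of the copy. For $\ell_1$ and $c_0$ the improvement is always possible, by a theorem of James \cite{James}. For $1<p<\infty$, Krivine's theorem \cite{K} improves finite dimensional copies, while Odell and Schlumprecht \cite{OS} showed that infinite dimensional copies cannot in general be improved. Bourgain's ordinal index \cite{Bo} measures the sizes in between, and Judd and Odell \cite{JO} asked at which ordinal the improvement ceases. Causey \cite[Theorem 7.2]{C} showed that it fails at order $\omega^2$ for block trees, asymptotic trees and spreading models, and at order $\omega^3$ for arbitrary trees. We regard this as the main theorem of \cite{C}, and we prove it in full as Theorem \ref{main}. The other question answered in \cite{C}, due to Dodos, concerns the index of a direct sum. Its answer \cite[Theorem 8.1]{C} is proved here as Theorem \ref{three}.

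Theorem \ref{main} implies that $\ell_p$ is distortable, and its difficulty lies there. The proof in \cite{C} follows the argument of Maurey presented in \cite{OS} (see also \cite{M}). It takes a nearly biorthogonal system of sets in Schlumprecht's space $S$ \cite{S}, approximates suitable vectors of $\ell_1$ by products of vectors from $S$ and $S^*$, passes to $\ell_p$ by uniform continuity of the Mazur map, and stabilizes norms along a tree by a coloring theorem. The first two steps are imported, the second in a form extracted from the proof of \cite[Lemma 3.5]{OS}. The earlier proof that $\ell_2$ is distortable, described in the introduction of \cite{OS}, also transfers sets from the sphere of an auxiliary space, in that case the dual of convexified Tsirelson space.

Our proof has no such transfer. We define an entropy $\Phi$ on nonnegative vectors and let $D(x)$ be the entropy lost when $x$ is cut along certain intervals. For a large parameter $L$, the function $D$ lies between $0$ and $L\|x\|_1$, and it is additive up to an error independent of $L$. So a probability vector on which $D$ is near $0$ is almost disjoint from one on which $D$ is near $L$. Suitable long averages are of the first kind, and means of rapidly lengthening averages are of the second. Taking $p$th roots distorts $\ell_p$. Since the second kind of vector is assembled from the first, one branch of a tree displays the distortion, and nothing has to be stabilized.

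Several ingredients are borrowed. The convex set used to define $\Phi$ is a version of Tsirelson's \cite{T}. Up to sign, $\Phi$ is the entropy function of Gillespie \cite{G} and of \cite{OS}, whose almost additivity is basic to Kalton's work \cite{Ka}. Lemma \ref{averages} is James's blocking argument applied to entropy, as in \cite[Section 3]{OS}. The two kinds of averages, and the estimate behind Lemma \ref{entropy}(iii), are modelled on Odell's distortion of Tsirelson's space (see \cite[Section 6.4]{C}). Comparing two vectors through a third by almost additivity is a device familiar from continuity bounds for entropy \cite{AF}. The step that we have not seen elsewhere is Proposition \ref{disjoint}, which separates the averages using only the values of $\Phi$.

Section 2 fixes notation and proves a perturbation lemma for trees. Section 3 contains the construction and can be read on its own. In Section 4 we prove Theorem \ref{main}. As in \cite{C}, its lower estimates come from Krivine's theorem, which we quote. The upper estimates do not use that theorem. Section 5 treats subspaces and quotients.

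\section{Trees, indices, and perturbations}

\subsection{Trees and Schreier families}

A \emph{tree} is a set $T$ of finite sequences which contains the initial segments of its members. We write $|t|$ for length, $t\cat s$ for concatenation, and $T(t)=\{s:t\cat s\in T\}$. Let $d(T)$ consist of the members of $T$ having a proper extension in $T$. The iterates $d^\xi(T)$ are defined by intersecting at limit ordinals, and the \emph{order} $o(T)$ is the least $\xi$ for which $d^\xi(T)$ is empty. Throughout, the minimum of the empty set is $\infty$, which exceeds all ordinals and absorbs sums and products. By induction on $\zeta$ we have $d^\zeta(d^\xi(T))=d^{\xi+\zeta}(T)$ and $d^\zeta(T(t))=d^\zeta(T)(t)$, so
\begin{equation}\label{rank}
t\in d^{\xi+\zeta}(T)\quad\Longleftrightarrow\quad o\bigl(d^\xi(T)(t)\bigr)>\zeta.
\end{equation}
Likewise, a map $S\to T$ which preserves proper extensions sends $d^\zeta(S)$ into $d^\zeta(T)$, and so gives $o(S)\le o(T)$.

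For subsets of $\nn$, $F<G$ means $\max F<\min G$, and $k\le F$ means $k\le\min F$. For families of finite sets, $\mathcal F[\mathcal G]$ consists of the unions of sets $F_1<\dots<F_k$ in $\mathcal G$ with $\{\min F_j:j\le k\}\in\mathcal F$. The Schreier families \cite{AA} are
\[
\sss_0=\{F:|F|\le1\},\qquad \sss_1=\{F:|F|\le\min F\},\qquad \sss_{\xi+1}=\sss_1[\sss_\xi],
\]
and $\sss_\xi=\bigcup_k\{F\in\sss_{\xi_k+1}:k\le F\}$ for a countable limit $\xi$ and a fixed sequence $\xi_k\uparrow\xi$. They are closed under taking subsets and under moving elements to the right. As a tree of increasing sequences, $\sss_\xi$ has order $\omega^\xi+1$. For $\xi\ge\omega_1$ we let $\sss_\xi$ consist of all finite sets.

\subsection{Indices}

Let $1\le p\le\infty$, let $q$ be the conjugate exponent, and let $K\ge1$. For a Banach space $X$, the tree $T_p(X,K)$ consists of the finite sequences $(x_i)$ in $X$ such that
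\[
K^{-1}\|(c_i)\|_p\le\Bigl\|\sum c_ix_i\Bigr\|\le\|(c_i)\|_p
\]
for all scalars. For $s=(x_i)$, put $\co_p(s)=\{\sum c_ix_i:\|(c_i)\|_p=1\}$. A sequence stays in $T_p(X,K)$ if we delete terms, or replace a run $s$ of consecutive terms by one member of $\co_p(s)$.

If $E$ is a finite dimensional decomposition (FDD) of $X$, then $T_p(X,E,K)$ consists of the members of $T_p(X,K)$ which are block sequences with respect to $E$. Let $d_E(T)$ be the set of $t\in T$ which have extensions $t\cat y\in T$ with $\min\supp_E y$ arbitrarily large. Define $o_E$ from $d_E$ as $o$ was defined from $d$. Put
\begin{gather*}
I_p(X,K)=o(T_p(X,K)),\qquad I_p(X,E,K)=o(T_p(X,E,K)),\\
I_p^a(X,E,K)=o_E(T_p(X,E,K)).
\end{gather*}
Since $d_E^\xi(T)\subset d^\xi(T)$, we have $I_p^a(X,E,K)\le I_p(X,E,K)$.

A sequence $(x_i)_{i\in\nn}$ is a \emph{$K$-$\ell_p^\xi$ spreading model} if $(x_i)_{i\in F}\in T_p(X,K)$ for all $F\in\sss_\xi$. For $p=\infty$ we write $c_0^\xi$. This property passes to subsequences. If $p>1$ and $\xi\ge1$, such a sequence is weakly null, because every subsequence has averages of norm at most $|F|^{-1/q}$ with $|F|$ arbitrarily large. Let $\ssm_p(X,K)$ be the least $\xi\le\omega_1$ such that $X$ has no $K$-$\ell_p^\xi$ spreading model. Omitting $K$ from an index means taking the supremum over $K$.

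\subsection{Perturbations}

Let $1\le K<C$. Call a sequence $(\varepsilon_i)$ of positive numbers \emph{$(K,C)$-small} if $\varepsilon=\|(\varepsilon_i)\|_q$ satisfies $K^{-1}-\varepsilon\ge(1+\varepsilon)/C$. For such a sequence, H\"older's inequality gives
\begin{equation}\label{perturb}
(u_i)_{i\in F}\in T_p(X,K),\ \ \|u_i-y_i\|<\varepsilon_i
\quad\Longrightarrow\quad
\Bigl(\frac{y_i}{1+\varepsilon}\Bigr)_{i\in F}\in T_p(X,C).
\end{equation}

\begin{lemma}\label{transfer}
Let $(\varepsilon_i)$ be $(K,C)$-small, let $\zeta$ be an ordinal, and let $R$ be a nonempty tree on $X$ closed under multiplication by positive scalars. Suppose that for each $r\in R$ and each tree $S\subset T_p(X,K)$ with $o(S)>\zeta$, there are $s\in S$, $u\in\co_p(s)$ and $y\in X$ such that $r\cat y\in R$ and $\|u-y\|<\varepsilon_{|r|+1}$. Then
\[
I_p(X,K)\le\zeta\cdot o\bigl(R\cap T_p(X,C)\bigr).
\]
\end{lemma}

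\begin{proof}
Write $T=T_p(X,K)$. Say that $(y_i)\in R$ is \emph{close} to $(u_i)\in T$ if the lengths agree and $\|u_i-y_i\|<\varepsilon_i$ for each $i$. The members of $R$ which are close to a member of $T$ form a tree $U$, and $o(U)\le o(R\cap T_p(X,C))$ by \eqref{perturb}. We show by induction on $\xi$ that if $r$ is close to $t\in d^{\zeta\xi}(T)$, then $r\in d^\xi(U)$. The case $r=t=\varnothing$ then gives $o(T)\le\zeta\cdot o(U)$.

The zero and limit cases are immediate. If $t\in d^{\zeta\xi+\zeta}(T)$, then by \eqref{rank} the hypothesis applies to $r$ and $S=d^{\zeta\xi}(T)(t)$, and provides $s,u,y$. Since $T(t\cat s)\subset T(t\cat u)$, we have $t\cat u\in d^{\zeta\xi}(T)$. As $r\cat y$ is close to $t\cat u$, it lies in $d^\xi(U)$. Thus $r\in d^{\xi+1}(U)$.
\end{proof}

The following consequence goes back to \cite{JO} for $p=1$.

\begin{corollary}\label{block}
If $E$ is an FDD of $X$ and $1\le K<C$, then $I_p(X,K)\le\omega\cdot I_p(X,E,C)$.
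\end{corollary}

\begin{proof}
Let $R$ be the tree of block sequences and let $\zeta=\omega$. A tree $S$ as in the lemma has arbitrarily long members $s$, each linearly independent. By counting dimensions, some $u\in\co_p(s)$ is supported after $r$. Let $y$ be a sufficiently long truncation of $u$.
\end{proof}

\section{Entropy lemmas}

In this section all vectors belong to $c_{00}^+$, the cone of finitely supported nonnegative sequences. We call $\|x\|_1$ the \emph{mass} of $x$. We write $Jx$ for the restriction of $x$ to $J\subset\nn$, and $\ran x$ for the smallest interval containing $\supp x$. The relations $x<y$, $k<x$ and $k\le x$ refer to supports. A \emph{Schreier set} is a finite set $F\subset\nn$ with $|F|\le\min F$. Logarithms are to base $2$. Fix $L\in\nn$ and put
\[
\theta=2^{-L},\qquad n=2^{L+1}.
\]

\subsection{An almost additive function}

Let $W$ be the smallest convex subset of $c_{00}^+$ which contains $0$ and the unit vectors $e_i$, and which contains
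\begin{equation}\label{generator}
\theta(J_1f_1+\dots+J_lf_l)
\end{equation}
whenever $f_1,\dots,f_l\in W$ and $l\le J_1<\dots<J_l$ are intervals. Call $0$, the $e_i$ and the vectors \eqref{generator} the \emph{generators}. By minimality, $W$ is contained in $[0,1]^\nn$, is closed under restrictions, and is the convex hull of its generators. Define
\[
\Phi(x)=\inf_{f\in W}\sum_{i\in\supp x}x(i)\log\frac1{f(i)},
\qquad
\Delta(x_1,\dots,x_k)=\Phi\Bigl(\sum_{j=1}^kx_j\Bigr)-\sum_{j=1}^k\Phi(x_j),
\]
where $\log(1/0)=\infty$. The function $\Phi$ is nonnegative and positively homogeneous. It is finite because $W$ contains all averages of unit vectors.

\begin{lemma}\label{entropy}
Let $x=x_1+\dots+x_k$ and $\Delta=\Delta(x_1,\dots,x_k)$.
\begin{enumerate}[(i)]
\item We have $\Delta\ge0$. If $k=2$, then $\Delta\le\|x\|_1$.
\item If $k\le x_1<\dots<x_k$, then $\Delta\le L\|x\|_1$.
\item Suppose that $x_1<\dots<x_k$ and that, for each Schreier set $F$, the $x_j$ whose ranges meet $F$ have total mass at most $\theta\|x\|_1$. Then $\Delta\ge(L-1)\|x\|_1$.
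\end{enumerate}
\end{lemma}

\begin{proof}
(i) An infimum of additive functions is superadditive, so $\Delta\ge0$. For $k=2$ and $f_1,f_2\in W$, test $\Phi(x)$ with $f=(f_1+f_2)/2$. We have $\log(1/f)\le1+\log(1/f_j)$ for $j=1,2$. Multiply by $x_j$, sum, and take the infimum over $f_1,f_2$.

(ii) Argue in the same way with $f=\theta\sum_j(\ran x_j)f_j\in W$, for which $\log(1/f)=L+\log(1/f_j)$ on $\supp x_j$.

(iii) Assume $\|x\|_1=1$ and put $H_j=\ran x_j$. We claim that for each $f\in W$ there are numbers $c_j>0$ with
\[
H_jf\in c_jW\quad(1\le j\le k),\qquad \sum_jc_j\|x_j\|_1\le2\theta.
\]
Since $W$ is convex, this property passes to convex combinations, so we may assume that $f$ is a generator. Let $F$ be the Schreier set $\varnothing$, $\{i\}$ or $\{\min J_1,\dots,\min J_l\}$, according as $f$ is $0$, $e_i$ or \eqref{generator}. If $H_j$ meets $F$, take $c_j=1$. Otherwise $c_j=\theta$ works: in the first two cases $H_jf=0$, and in the third $H_j$ meets at most one of $J_1,\dots,J_l$. By hypothesis $\sum_jc_j\|x_j\|_1\le\theta+\theta$, which proves the claim.

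Now test $\Phi(x_j)$ with $H_jf/c_j$ and use concavity of the logarithm:
\[
\sum_{i\in\supp x}x(i)\log\frac1{f(i)}-\sum_j\Phi(x_j)
\ge\sum_j\|x_j\|_1\log\frac1{c_j}\ge\log\frac1{2\theta}=L-1.
\]
Take the infimum over $f\in W$.
\end{proof}

\subsection{Two kinds of averages}

An \emph{$N$-average} is a vector $a=x_1+\dots+x_N$ with
\[
x_1<\dots<x_N,\qquad \|x_j\|_1=1/N,\qquad \Delta(x_1,\dots,x_N)\le1.
\]
We call the $x_j$ its \emph{pieces}.

\begin{lemma}\label{averages}
If $N^L\le x_1<\dots<x_{N^L}$ all have mass $1$, then some convex combination of the $x_j$ is an $N$-average.
\end{lemma}

\begin{proof}
For $0\le r\le L$, divide the sequence into consecutive runs of length $N^r$ and form the mean of each run. Let $\varphi_r$ be the average value of $\Phi$ at these means. Lemma \ref{entropy}(ii) gives $\varphi_L-\varphi_0\le L$, so $\varphi_{r+1}-\varphi_r\le1$ for some $r<L$. This difference is the average, over the runs of length $N^{r+1}$, of $\Delta(y_1/N,\dots,y_N/N)$, where $y_1,\dots,y_N$ are the means of the $N$ subruns of length $N^r$. So the mean of one of these runs is an $N$-average.
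\end{proof}

Given $(a_k)_{k=1}^n$, put $m_0=nL$ and $m_k=\max\supp a_k$. Call the sequence \emph{rapid} if each $a_k$ is an $m_{k-1}$-average and $m_{k-1}<a_k$. Let $A$ be the set of all terms of rapid sequences, and let $B$ be the set of all means $n^{-1}\sum_ka_k$ of rapid sequences. We write $a\wedge b$ for the pointwise minimum.

\begin{proposition}\label{disjoint}
If $a\in A$ and $b\in B$, then $\|a\wedge b\|_1\le6/L$.
\end{proposition}

\begin{proof}
Let $b$ be the mean of the rapid sequence $(a_k)_{k=1}^n$. Put $J_k=(m_{k-1},m_k]$ for $k<n$ and $J_n=(m_{n-1},\infty)$. For vectors $x$ supported in $(nL,\infty)$, which include $a$ and $b$, define
\[
D(x)=\Delta(J_1x,\dots,J_nx).
\]
Expanding both sides in terms of $\Phi$ shows that
\begin{equation}\label{square}
D\Bigl(\sum_{j=1}^Nx_j\Bigr)-\sum_{j=1}^ND(x_j)
=\Delta(x_1,\dots,x_N)-\sum_{k=1}^n\Delta(J_kx_1,\dots,J_kx_N).
\end{equation}
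For $N=2$, Lemma \ref{entropy}(i) makes the right side a difference of two numbers in $[0,\|x_1+x_2\|_1]$. Together with Lemma \ref{entropy}(i) and (ii), this gives
\begin{equation}\label{additive}
0\le D(x)\le L\|x\|_1,\qquad |D(x+y)-D(x)-D(y)|\le\|x+y\|_1.
\end{equation}

First we show that $D(a)$ is small. The vector $a$ is an $N$-average for some $N\ge nL$. A piece supported in a single $J_k$ has $D=0$, and there are fewer than $n$ other pieces. So \eqref{square}, applied to the pieces, gives
\[
D(a)\le1+nL/N\le2.
\]

Next we show that $D(b)$ is large. List the pieces of $a_1,\dots,a_n$ in one sequence, of total mass $n$. Suppose that a Schreier set $F$ meets the range of a piece of $a_k$, and that $k$ is least with this property. Then $|F|\le m_k$, while each piece of $a_{k+1},\dots,a_n$ has mass at most $1/m_k$. So the pieces whose ranges meet $F$ have total mass at most $1+1=\theta n$. By Lemma \ref{entropy}(iii),
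\[
nD(b)=\Delta(a_1,\dots,a_n)
=\Delta(\text{all pieces})-\sum_{k=1}^n\Delta(\text{pieces of }a_k)\ge(L-1)n-n.
\]

Finally, let $z=a\wedge b$. Applying \eqref{additive} to $a=z+(a-z)$ gives $D(z)\le D(a)+1\le3$. Applying it to $b=z+(b-z)$ gives
\[
L-2\le D(b)\le D(z)+D(b-z)+1\le4+L(1-\|z\|_1).
\]
Thus $L\|z\|_1\le6$.
\end{proof}

\section{Constant reduction for $1<p<\infty$}

Consider the four conditions
\[
I_p(X,K)>\omega^\xi,\qquad I_p(X,E,K)>\omega^\xi,\qquad
I_p^a(X,E,K)>\omega^\xi,\qquad \ssm_p(X,K)>\xi.
\]
Let $P_i^\vee(\xi,p)$ be the class of Banach spaces $X$ satisfying the $i$th condition for some $K>1$, and let $P_i^\wedge(\xi,p)$ be the class of those satisfying it for every $K>1$. For $i=2,3$ the members are pairs $(E,X)$, where $E$ is an FDD of $X$. Let $M_i(p)$ be the supremum of the ordinals $\xi$ such that, for each $1\le\zeta\le\xi$, there is an ordinal $\gamma$ with
\[
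P_i^\vee(\gamma,p)\subset P_i^\wedge(\zeta,p).
\]
(The definition in \cite[Section 7.2]{C} has $\vee$ on both sides, an evident misprint.)

\begin{theorem}[Causey]\label{main}
For $1<p<\infty$,
\[
1\le M_1(p)\le2,\qquad M_2(p)=M_3(p)=1,\qquad 0\le M_4(p)\le1.
\]
\end{theorem}

\subsection{Lower estimates}

We use the finite form of Krivine's theorem \cite{K,R,Le}, which is also stated in \cite[Section 1]{JO}. Given $p$, $K\ge1$, $C>1$ and $l\in\nn$, there is $N$ such that every sequence $K$-equivalent to the basis of $\ell_p^N$ has a block sequence $C$-equivalent to the basis of $\ell_p^l$. The next deduction follows \cite[Section 7.1]{C}.

\begin{lemma}\label{lower}
For $i=1,2,3$ we have $P_i^\vee(1,p)=P_i^\wedge(1,p)$.
\end{lemma}

\begin{proof}
A tree has order greater than $\omega$ exactly when it has arbitrarily long members. So for $i=1,2$ the assertion is immediate from Krivine's theorem.

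Suppose $I_p^a(X,E,K)>\omega$. Fix $C>1$ and $l$, and take $N$ from Krivine's theorem for $K$, $\sqrt C$ and $l$. Extend a member of $d_E^N(T_p(X,E,K))$ $N$ times, and keep only the new terms. This gives, for each $k\in\nn^N$, a sequence $(x_j(k))_{j=1}^N\in T_p(X,E,K)$ such that $x_j(k)$ depends only on $k_1,\dots,k_j$ and $k_j\le\supp_Ex_j(k)$. Fix a free ultrafilter $\uuu$ on $\nn$ and define a norm on scalar $N$-tuples by
\[
\|w\|_\uuu=\lim_{k_1\to\uuu}\cdots\lim_{k_N\to\uuu}\Bigl\|\sum_jw(j)x_j(k)\Bigr\|.
\]
After scaling, Krivine's theorem gives $w_1<\dots<w_l$ with $C^{-1}<\|\sum c_iw_i\|_\uuu<1$ whenever $\|(c_i)\|_p=1$. Put $y_i(k)=\sum_jw_i(j)x_j(k)$ and $U=T_p(X,E,C)$. By compactness of the sphere of $\ell_p^l$, we have $(y_i(k))_{i=1}^l\in U$ for almost all $k$. Here ``almost all'' means for $\uuu$-most $k_1$, for $\uuu$-most $k_2$, and so on.

By induction on $h$, we have $(y_1(k),\dots,y_i(k))\in d_E^h(U)$ for almost all $k$ whenever $i+h\le l$. Indeed, this sequence depends only on the $k_j$ with $j<\supp w_{i+1}$, and taking the other coordinates large pushes the support of $y_{i+1}(k)$ arbitrarily far out. In particular $\varnothing\in d_E^l(U)$. Since $l$ was arbitrary, $o_E(U)>\omega$.
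\end{proof}

\subsection{The distorted norm and upper estimates}

Choose $L$ so large that
\[
\eta=(6/L)^{1/p}+(6/L)^{1/q}<1,
\]
and let $n,A,B$ be as in Section 3. Let $X$ be $\ell_p$ with the norm
\[
\|x\|=\max\Bigl\{\eta\|x\|_p,\ \sup_{b\in B}\sum_i|x(i)|\,b(i)^{1/q}\Bigr\},
\]
and let $E$ be its unit vector basis. By H\"older's inequality, $\eta\|x\|_p\le\|x\|\le\|x\|_p$. With powers taken pointwise, we have
\begin{equation}\label{values}
\|x\|=\eta\ \text{ if }|x|^p\in A,\qquad \|x\|=1\ \text{ if }|x|^p\in B.
\end{equation}
For the second equality take $b=|x|^p$. For the first, let $a=|x|^p$, $b\in B$ and $z=a\wedge b$. At each coordinate $a^{1/p}b^{1/q}$ is at most $z^{1/p}b^{1/q}+a^{1/p}z^{1/q}$. By H\"older's inequality and Proposition \ref{disjoint}, its sum is at most $\|z\|_1^{1/p}+\|z\|_1^{1/q}\le\eta$.

\begin{lemma}\label{upper}
If $1\le K<1/\eta$, then $I_p(X,E,K)\le\omega n$.
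\end{lemma}

\begin{proof}
Let $T=T_p(X,E,K)$ and suppose $\varnothing\in d^{\omega n}(T)$. We choose sequences $s_k$ and vectors $v_k\in\operatorname{span}s_k$, for $k=1,\dots,n$, so that
\[
s_1\cat\cdots\cat s_k\in d^{\omega(n-k)}(T)
\]
and $(|v_k|^p)_{k=1}^n$ is rapid. At step $k$ the number $m=m_{k-1}$ is already known. By \eqref{rank} with $\zeta=\omega$, we can take $s_k$ of length $2m^L$. Its last $m^L$ terms are supported after $m^L$. Normalize them in $\ell_p$ and call them $x_j$. By Lemma \ref{averages}, some convex combination $\sum\lambda_j|x_j|^p$ is an $m$-average. Put $v_k=\sum\lambda_j^{1/p}x_j$.

Write $v_k=c_ku_k$ with $c_k>0$ and $u_k\in\co_p(s_k)$, so that $(u_k)_{k=1}^n\in T$. By \eqref{values} we have $c_k\le K\|v_k\|=K\eta$ and
\[
n^{1/p}=\Bigl\|\sum_{k=1}^nv_k\Bigr\|\le\Bigl(\sum_{k=1}^nc_k^p\Bigr)^{1/p}\le K\eta\,n^{1/p}.
\]
This contradicts $K\eta<1$.
\end{proof}

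\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{lower} gives $M_i(p)\ge1$ for $i=1,2,3$, and $M_4(p)\ge0$ holds by definition.

Every finite subsequence of the basis of $X$ lies in $T_p(X,E,1/\eta)$, so all four indices equal $\infty$ at the constant $1/\eta$. Thus $X$, or $(E,X)$, belongs to $P_i^\vee(\gamma,p)$ for all $i$ and $\gamma$. Fix $1<K<C<1/\eta$. By Lemma \ref{upper} and Corollary \ref{block},
\[
I_p^a(X,E,C)\le I_p(X,E,C)\le\omega n<\omega^2,
\qquad I_p(X,K)\le\omega^2n<\omega^3.
\]
Hence $M_2(p),M_3(p)\le1$ and $M_1(p)\le2$.

Suppose that $X$ has a $K$-$\ell_p^2$ spreading model. It is weakly null, so a gliding hump argument and \eqref{perturb} give a $C$-$\ell_p^2$ spreading model $(y_i)$ which is a block sequence. The map $F\mapsto(y_i)_{i\in F}$ shows that $I_p(X,E,C)\ge o(\sss_2)>\omega^2$, a contradiction. So $\ssm_p(X,K)\le2$ and $M_4(p)\le1$.
\end{proof}

By Lemma \ref{averages} and \eqref{values}, every infinite dimensional block subspace of $X$ contains $\ell_p$-normalized vectors of norms $\eta$ and $1$. Since $\eta\to0$ as $L\to\infty$, we have also reproved that $\ell_p$ is arbitrarily distortable. The construction in \cite{OS} gives more, namely an infinite sequence of nearly biorthogonal asymptotic sets, but Theorem \ref{main} does not require this.

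\section{Subspaces and quotients}

We return to arbitrary $X$ and $1\le p\le\infty$. The dichotomy used below is Causey's: either the quotient map preserves an $\ell_p$ structure, or some block of that structure is close to the subspace. In (i) and (ii), Lemma \ref{transfer} replaces the minimal trees and the coloring lemma of \cite{C}. The arguments for (iii)--(v) are essentially those of \cite{C}, and are included so that the whole statement is proved.

\begin{theorem}[Causey]\label{three}
Let $Y$ be a closed subspace of a Banach space $X$, let $1\le p\le\infty$, and let $1\le K<C$. Then
\begin{enumerate}[(i)]
\item $I_p(X,K)\le I_p(X/Y)\,I_p(Y,C)$,
\item $I_1(X,K)\le I_1(X/Y,3K)\,I_1(Y,3K)$,
\item $\ssm_p(X,K)\le\ssm_p(X/Y)+\ssm_p(Y,C)$,
\item $\ssm_1(X,K)\le\ssm_1(X/Y,3K)+\ssm_1(Y,3K)$,
\item $\ssm_\infty(X)\le\max\{\ssm_\infty(X/Y),\ssm_\infty(Y)\}$.
\end{enumerate}
\end{theorem}

For (iii)--(v) we use a standard property of the Schreier families \cite[Proposition 3.2]{OTW}. Given $\zeta$ and $\xi$, some strictly increasing map $\nn\to\nn$ sends each member of $\sss_\xi[\sss_\zeta]$ to a member of $\sss_{\zeta+\xi}$. (This is trivial if $\zeta+\xi\ge\omega_1$.) In particular, a spreading model has subsequences which are spreading models of each smaller order. So $\ssm_p(X,K)>\xi$ exactly when $X$ has a $K$-$\ell_p^\xi$ spreading model.

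\begin{proof}[Proof of Theorem \ref{three}]
Let $Q:X\to X/Y$ be the quotient map. We may assume that no index on the right side equals $\infty$. In (i), (iii) and (v), let $(\varepsilon_i)$ be any $(K,C)$-small sequence. In (ii) and (iv), take $p=1$, $C=3K$ and $\varepsilon_i=1/(3K)$. This sequence is $(K,C)$-small because $q=\infty$.

(i), (ii) Let $\zeta$ be the first factor, so that $I_p(X/Y,1/\varepsilon_i)\le\zeta$ for every $i$. If $S\subset T_p(X,K)$ is a tree of order greater than $\zeta$, its termwise image under $Q$ cannot be contained in $T_p(X/Y,1/\varepsilon_i)$. The upper $\ell_p$ estimate passes to the quotient, so the lower one fails. Thus there are $s\in S$ and $u\in\co_p(s)$ with $\operatorname{dist}(u,Y)<\varepsilon_i$. Apply Lemma \ref{transfer} to the tree $R$ of all finite sequences in $Y$.

(iii), (iv) Write the right side as $\zeta+\xi$ and suppose that the inequality fails. Passing to a subsequence of a spreading model, we obtain $(x_j)$ with $(x_j)_{j\in F}\in T_p(X,K)$ for all $F\in\sss_\xi[\sss_\zeta]$. No tail of $(Qx_j)$ is an $\varepsilon_i^{-1}$-$\ell_p^\zeta$ spreading model. So we can choose $F_1<F_2<\cdots$ in $\sss_\zeta$, vectors $u_i\in\co_p((x_j)_{j\in F_i})$, and $y_i\in Y$ with $\|u_i-y_i\|<\varepsilon_i$. For $G\in\sss_\xi$ we have $\bigcup_{i\in G}F_i\in\sss_\xi[\sss_\zeta]$, and hence $(u_i)_{i\in G}\in T_p(X,K)$. By \eqref{perturb}, $Y$ has a $C$-$\ell_p^\xi$ spreading model, contrary to the choice of $\xi$.

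(v) It suffices to show that a $K$-$c_0^\xi$ spreading model $(x_j)$ in $X$ yields one, with some constant, in $Y$ or in $X/Y$. For $\xi=0$ this says only that one of these spaces is nonzero. Let $\xi\ge1$, so that $(x_j)$ is weakly null. If $\liminf\|Qx_j\|=0$, then \eqref{perturb} moves a subsequence into $Y$. Otherwise, by the Bessaga--Pe{\l}czy\'nski selection principle, $(Qx_j)$ has a seminormalized basic subsequence. This subsequence dominates the $c_0$ basis and inherits the upper estimates of $(x_j)$, so it is a $c_0^\xi$ spreading model.
\end{proof}

\end{document}
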